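\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{{\bf x}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{\bf Completeness of the analytic-bilinear approach.\\
Hierarchies with the KP dispersion law.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All hierarchies whose linear part is that of the KP hierarchy are
determined. Only three commuting flows are assumed, with arbitrary formal
nonlinear terms; two flows are not enough. The higher flows then exist and are
unique. Two functions, read off from the quadratic part of a single equation,
form a complete invariant under Miura transformations. They are subject to four
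functional equations, which we solve explicitly, and every solution is realized.
Each hierarchy is either linearized by a differential substitution or arises
from the generalized Hirota identity with a polynomial weight. In the latter
case it is obtained by passing to the invariants of Combescure-type symmetries,
or by shifting the times by multiples of $\log\tau$.
\end{abstract}

\section{Introduction}
The Kadomtsev--Petviashvili (KP) equation has several integrable relatives with
the same linear part. Among them are the modified KP (mKP) equation, the
singularity manifold equation and the $(2+1)$-dimensional Harry Dym equation.
One may ask what the whole family is, and whether one structure lies behind it.

Most work starts from a structure and derives equations. In the Sato approach
\cite{Sato} the structure is an infinite Grassmannian. Bogdanov and
Konopelchenko \cite{BK} started from a generalized Hirota identity for the
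Cauchy--Baker--Akhiezer (CBA) function. From it they obtained the
$\tau$-function and its addition formulae, together with the KP, mKP and
singularity manifold hierarchies, linked through invariants of Combescure
transformations. The addition formula is itself equivalent to the KP hierarchy
\cite{TT}. Recently Prokofev and Zabrodin \cite{PZ} gave a bilinear form for the
singularity manifold and Harry Dym hierarchies, and Takasaki \cite{T26} related
the Grassmannian to direct linearization. In all these results a bilinear
identity, a Lax operator or the nonlinear equations are given in advance.

The opposite direction starts from a dispersion law and asks which
nonlinearities it permits. It goes back to Zakharov and Schulman \cite{ZS}. In
$1+1$ dimensions the symbolic method has produced classifications in all orders
\cite{SW,MN}. In $2+1$ dimensions it has established the quasi-locality of Lax
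hierarchies \cite{MY,Wang}, but has given few classifications. The closest
results known to us are the lists of scalar equations of third order, due to
Ferapontov, Moro and Novikov \cite{FMN}, and of fifth order \cite{NF}. They
include other dispersion laws as well. However, they fix the order and form of
the equation, assume a linearly nondegenerate dispersionless limit, and define
integrability through hydrodynamic reductions.

Here we solve the problem for the linear part of the KP hierarchy, and so obtain
a converse to the construction of \cite{BK}. We consider an evolutionary chain
with infinitely many fields and one symmetry. Only the linear terms of the chain
and of the symmetry are prescribed. No bound on the order of the nonlinear
terms is imposed, and no homogeneity, Hamiltonian structure, Lax pair or
$\tau$-function is assumed.

We prove that each such system extends uniquely to an infinite hierarchy, and we
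list all of them up to Miura transformations (Theorem 1). There are three
families, each parametrized by arbitrary polynomials. One family is
linearizable. The other two come from the generalized Hirota identity with a
polynomial weight (Theorem 2). Thus the bilinear identity and the
$\tau$-function become consequences of the commutativity of three flows.

The proof uses multi-wave expansions of the kind studied by Rosales \cite{Ros}.
The factorization of higher amplitudes through three-wave processes is an idea
of \cite{ZS}. Describing local fields by sequences of functions with recursive
residues is modelled on Smirnov's form factor method \cite{Smi,BBS}. All series
below are formal, and we do not address convergence. The multi-component case
and other linear parts are not considered.

Section 2 introduces the weighted Hirota identity. Section 3 defines the class
of systems and their multi-wave expansion, whose poles are found in Section 4.
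Section 5 derives and solves the functional equations for the residues, and
Section 6 gives the classification. Sections 7 and 8 identify the hierarchies by
means of Combescure invariants and of the $\tau$-function.

\section{Generalized Hirota identity with a weight}
The identity of \cite{BK} reads
\be
\oint\chi(\nu,\mu;\x)\,e(1/\nu)\,\chi(\lambda,\nu;\x')\,d\nu=0,\qquad
e(z)=\exp\sum_{n\ge1}(x_n-x_n')z^n .
\label{H}
\ee
The contour surrounds $0,\lambda,\mu$, and
\be
\chi(\lambda,\mu;\x)=\frac1{\lambda-\mu}+\sum_{i,j\ge0}a_{ij}(\x)\,\mu^i\lambda^j
\label{chi}
\ee
is the CBA function without its exponential factors.

Put $R=\C[p,q]$ and $\omega_n=p^n-q^n$. For $f\in R$ define $a[f]$ by linearity
from $a[p^iq^j]=a_{ij}$. Let $a=(a_{ij})$ and $\Lambda=(\delta_{i+1,j})$. For
$c=\sum c_{kl}q^kp^l$ let $\langle c\rangle$ be the matrix $(c_{kl})$. Then
\[
\langle c\rangle\Lambda=\langle pc\rangle,\qquad
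\Lambda^T\langle c\rangle=\langle qc\rangle,\qquad
\tr(\langle c\rangle a)=a[c].
\]
Expanding (\ref{H}) in $\lambda,\mu$ gives the case $w=1$ of the identity
\be
a(\x)\,e(\Lambda^T)-e(\Lambda)\,a(\x')=a(\x)\,C\,a(\x'),\qquad
C=\Big\langle w(q)\,\frac{e(p)-e(q)}{p-q}\Big\rangle .
\label{Hw}
\ee
We allow the weight $w$ to be any polynomial, and read (\ref{Hw}) as a Taylor
series in $\x-\x'$. Its first order terms are
\be
\frac{\partial a}{\partial x_n}=\Lambda^na-a(\Lambda^T)^n+aC_na,\qquad
C_n=\langle w(q)\,\omega_n/\omega_1\rangle .
\label{Ric}
\ee
These flows commute, because
$C_n\Lambda^m-(\Lambda^T)^mC_n=\langle w\,\omega_n\omega_m/\omega_1\rangle$
is symmetric in $m,n$. Conversely, they imply (\ref{Hw}). Indeed,
\be
\partial C/\partial x_n=C_n\,e(\Lambda)+(\Lambda^T)^nC .
\label{dC}
\ee
So the difference $M$ of the two sides of (\ref{Hw}) satisfies
$\partial M/\partial x_n=(\Lambda^n+aC_n)M$, and it vanishes at $\x=\x'$.
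Riccati systems of this kind are well known \cite{T89,DM,T26}.

The weight has a simple meaning. The matrix $b=a\,w(\Lambda^T)$ satisfies
(\ref{Hw}) with weight $1$, so it defines an ordinary CBA function. If
$w(\beta)=0$, the fields $z_i=a[p^iw(q)/(q-\beta)]-\beta^i$ obey
\[
\partial z_i/\partial x_n=z_{i+n}-\beta^nz_i+\sum_{k+l=n-1}b_{ik}z_l .
\]
These are the KP linear problems for $z_0\exp\sum x_n\beta^n$. Thus a root of
$w$ adds a wave function to the set of fields.

\section{Systems of KP type and their multi-wave expansion}
We now keep only the linear part of (\ref{Ric}). Let $\cP$ be the algebra of
formal series in the commuting variables $a_{ij}$ whose part of each degree is a
polynomial. Derivations and homomorphisms are assumed continuous with respect to
the degree. A {\em system of KP type} is a triple of commuting derivations
$X_1,X_2,X_3$ of $\cP$ such that
\be
X_n\,a[f]=a[\omega_nf]+(\text{terms of degree}\ge2).
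\label{type}
\ee
A {\em hierarchy} is a commuting family (\ref{type}) defined for all $n\ge1$. A
{\em differential substitution} is a homomorphism $\cP\to\cP$ that sends the
$a_{ij}$ to series without constant terms and intertwines the flows of two
systems. An invertible one is a {\em Miura transformation}.

These notions are the usual local ones. Write $X_1=\partial_x$. The linear parts
$a[(p-q)^kq^j]$ of the series $\partial_x^ka_{0j}$ form a basis of linear forms.
So $\cP$ is the completed algebra of differential polynomials in
$a_{00},a_{01},\dots$; the flow $X_2$ is an evolutionary chain and $X_3$ is its
symmetry. Examples are the Lax hierarchies \cite{KO}
\be
\frac{\partial L}{\partial x_n}=[(L^n)_{\ge k},L]\quad(n\ge2),\qquad
L=\partial_x+\sum_{j\ge0}v_j\,\partial_x^{\,k-1-j}.
\label{Lax}
\ee
For $k=0,1,2$ they are the KP, mKP and Harry Dym hierarchies. Their
linearization is $[\partial_x^n,L]_{<k}$, which is the linear part in
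(\ref{type}) with $a[(p-q)^mq^j]=\partial_x^mv_j$.

Call a pair of variables $(p_i,q_i)$ a wave. For $d$ waves put
\[
\Omega_n=\sum_{i=1}^d(p_i^n-q_i^n),\qquad
\ell_{ij}=p_j-q_i,\qquad
\Delta_d=\prod_{i,j=1}^d\ell_{ij}.
\]
Let $\kappa(z_1,z_2,z_3)=(z_1^4+3z_2^2-4z_1z_3)/12$ be the KP dispersion
polynomial, and let $\kappa_d=\kappa(\Omega_1,\Omega_2,\Omega_3)$. On each
hyperplane $\ell_{ij}=0$ the sums $\Omega_n$ reduce to those of $d-1$ waves.
Since $\kappa_1=0$, the quartic $\kappa_2$ is a multiple of $\Delta_2$. Setting
$q_1=q_2=0$ fixes the factor, and we get
\be
\kappa_1=0,\qquad\kappa_2=\Delta_2,\qquad\kappa_d\ne0\quad(d\ge2).
\label{kappa}
\ee

Let $N$ be a linear map from $R$ to the field of rational functions on
$\C^{2d}$, or on an irreducible hypersurface in $\C^{2d}$. Define commuting
operators on such maps by
\[
(D_nN)(f)=\Omega_nN(f)-N(\omega_nf).
\]
We shall use two facts about them.

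{\bf (F1)} Since $\kappa_1=0$, the operator
$\kappa(\Omega_1-D_1,\Omega_2-D_2,\Omega_3-D_3)$ is zero. Hence
$\kappa_d=\sum_{n=1}^3K_nD_n$, where the $K_n$ are polynomials in the $\Omega_m$
and $D_m$. Suppose that $\kappa_d\neq0$ in the field. Then the only possible
solution of $D_nN=G_n$, $n=1,2,3$, is $N=\kappa_d^{-1}\sum K_nG_n$. It is a
solution whenever $D_mG_n=D_nG_m$.

{\bf (F2)} If $\Omega_1\ne0$ and $D_1N=D_2N=0$, then
$N(f)=f(\hat p,\hat q)N(1)$, where $\hat p-\hat q=\Omega_1$ and
$\hat p+\hat q=\Omega_2/\Omega_1$. Indeed, $N((p-q)f)=\Omega_1N(f)$, and so
$\Omega_1N((p+q)f)=N(\omega_2f)=\Omega_2N(f)$.

Let $\cF$ be the space of sequences $\varphi=(\varphi_0,\varphi_1,\dots)$, where
$\varphi_d$ is a rational function of $d$ waves, symmetric under their
permutations. Write $\varphi_I$ for its value on a set of waves $I$. The formulae
\[
(\varphi\psi)_I=\sum_{J\subset I}\varphi_J\,\psi_{I\setminus J},\qquad
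(\partial_n\varphi)_d=\Omega_n\varphi_d
\]
make $\cF$ a commutative algebra with commuting derivations $\partial_n$. They
are the rules for superpositions of plane waves whose amplitudes have square
zero.

For a system of KP type there is a unique homomorphism $\Phi:\cP\to\cF$ with
\be
\Phi X_n=\partial_n\Phi\quad(n=1,2,3),\qquad
\Phi_0(f)=0,\qquad\Phi_1(f)=f(p_1,q_1).
\label{Phi}
\ee
Here $\Phi_d(f)$ denotes the component $d$ of $\Phi(a[f])$.

To prove this, take any homomorphism with these $\Phi_0,\Phi_1$ and put
$E_n=\partial_n\Phi-\Phi X_n$. Suppose that all $E_na[f]$ vanish in the
components below $d$, which is true for $d=2$. Call their component $d$
$\eta_n(f)$. By the Leibniz rule, $E_n$ of a series of degree $\ge2$ vanishes
through the component $d$. The expression
\be
\partial_mE_n+E_mX_n=\partial_m\partial_n\Phi-\Phi X_mX_n
\label{sym}
\ee
is symmetric in $m,n$. Applied to $a[f]$, this gives $D_m\eta_n=D_n\eta_m$.
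Adding $N$ to $\Phi_d$ adds $D_nN$ to $\eta_n$. By (F1), exactly one such
correction removes $\eta_1,\eta_2,\eta_3$, and induction on $d$ proves the claim.

We record (\ref{Phi}) in the form
\be
D_n\Phi_d=G_{n,d},\qquad
G_{n,d}(f)=\Phi\big(X_na[f]-a[\omega_nf]\big)_d .
\label{rec}
\ee
The right-hand side involves only $\Phi_1,\dots,\Phi_{d-1}$.

\section{Poles and residues}
The series $\kappa(X_1,X_2,X_3)a_{00}$ has no linear part. Let
$Q(p_1,q_1,p_2,q_2)$ be the symbol of its quadratic part, defined by
\[
a[f]\,a[g]\mapsto f(p_1,q_1)g(p_2,q_2)+g(p_1,q_1)f(p_2,q_2).
\]
The two basic functions of the system are
\be
A(p,r,q)=\frac{Q(p,r,r,q)}{(p-r)(r-q)(p-q)},\qquad
B(p,r,q)=\frac{Q(r,r,p,q)}{(p-r)(r-q)(p-q)}.
\label{AB}
\ee
The first describes the fusion of the waves $(p,r)$ and $(r,q)$ into $(p,q)$. The
second describes the action of the zero mode $(r,r)$ on the wave $(p,q)$.

The functions $G_{n,2}(f)$ are polynomials. By (F1) and (\ref{kappa}), so are
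the functions $N(f)=\Delta_2\Phi_2(f)$, and $N(1)=Q$. On the hyperplanes
$\ell_{ij}=0$ we have $D_nN=0$. Hence (F2) gives
\be
N(f)=f(p,q)\,Q\quad\text{at the points }(p,r,r,q)\text{ and }(r,r,p,q).
\label{two}
\ee
By (\ref{two}) and symmetry, at $(p,r,r,p)$ and at $(r,r,p,p)$ the value $N(f)$
equals both $f(p,p)Q$ and $f(r,r)Q$. So $Q$ vanishes at these points. Moreover,
$Q(p,r,r,q)-Q(r,r,p,q)$ vanishes at $r=p$ and, by symmetry, at $r=q$. Therefore
\be
(p-r)(r-q)A\quad\text{and}\quad A-B\quad\text{are polynomials.}
\label{pol}
\ee

Write $\Res_{ij}\varphi_d=(\ell_{ij}\varphi_d)|_{\ell_{ij}=0}$. Given a pair
$(A,B)$ satisfying (\ref{pol}), call $\varphi\in\cF$ {\em admissible} if all
$\Delta_d\varphi_d$ are polynomials and
\begin{align}
\Res_{12}\varphi_d&=A(p_1,r,q_2)\,
\varphi_{d-1}\big((p_1,q_2),3,\dots,d\big),&&r=q_1=p_2,\quad d\ge2,\label{R1}\\
\Res_{11}\varphi_d&=\sum_{j=2}^dB(p_j,r,q_j)\,
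\varphi_{d-1}(2,\dots,d),&&r=p_1=q_1,\quad d\ge1.\label{R2}
\end{align}
Here a number $j$ stands for the wave $(p_j,q_j)$. For $d=1$, (\ref{R2}) says
that $\varphi_1$ is a polynomial.

Admissible sequences form a subalgebra $\cA(A,B)$ of $\cF$. Indeed, a term
$\varphi_J\psi_{I\setminus J}$ has a pole on $\ell_{12}=0$ only if the waves
$1,2$ lie in the same factor, and this gives (\ref{R1}) for the product. In
(\ref{R2}) the two positions of the wave $1$ give complementary parts of the sum
over $j$. The same computation shows more when $\varphi_0=\psi_0=0$: if the
factors are admissible through order $d-1$, the product is admissible through
order $d$. The algebra $\cA(A,B)$ is preserved by every $\partial_n$, $n\ge1$.

We now show that each $\Phi(a[f])$ is admissible. Through order $2$ this is
(\ref{two}). Let $d\ge3$ and assume it through order $d-1$. Then the sequences
$G_n(f)$ in (\ref{rec}) are admissible through order $d$. By (F1),
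$N=\kappa_d\Delta_d\Phi_d$ takes polynomial values. The main point is that they
are all divisible by $\kappa_d$.

Suppose not. Then some irreducible factor $\pi$ of $\kappa_d$ occurs in some
$N(f)$ with smaller multiplicity than in $\kappa_d$. Let $k$ be its least
multiplicity in the polynomials $N(f)$. Restrict $\pi^{-k}N$ to $Y=\{\pi=0\}$.
We get a nonzero map $N':R\to\C[Y]$, and $D_nN'=0$ because
$D_nN=\kappa_d\Delta_dG_{n,d}$. Also $\Omega_1\ne0$ on $Y$, since on the
hyperplane $\Omega_1=0$ the function $\kappa_d=\Omega_2^2/4$ is not identically
zero.

Put $\rho=\Omega_2/\Omega_1$. By (F2), $N'(1)\ne0$ and $\rho^mN'(1)\in\C[Y]$ for
all $m$. As $\C[Y]$ is a Noetherian domain, $\rho$ is integral over it, and so
is locally bounded on $Y$. On $Y$ we have
\[
\Omega_2=\rho\,\Omega_1,\qquad 4\Omega_3=\Omega_1(\Omega_1^2+3\rho^2).
\]
By continuity, $\Omega_2$ and $\Omega_3$ vanish at every point where
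$\pi=\Omega_1=0$. Now set all variables except $p_1,p_2,p_3$ equal to zero. The
two homogeneous equations $\pi=\Omega_1=0$ have a nonzero solution
$(p_1,p_2,p_3)$. Its first three power sums vanish, which contradicts Newton's
formulae. Thus $\Delta_d\Phi_d(f)$ is a polynomial.

Let $\delta(f)$ be the difference of the two sides of (\ref{R1}), or of
(\ref{R2}), for $\Phi_d(f)$. The equations (\ref{rec}) and the admissibility of
$G_n(f)$ give $D_n\delta=0$. On the hyperplane, $\kappa_d$ becomes
$\kappa_{d-1}\ne0$. So $\delta=0$ by (F1), and the induction is complete.

The first nonzero component of an admissible sequence has no residues, so it is
a symmetric polynomial. On the other hand, $F\mapsto\Phi(F)_d$ maps the
homogeneous elements of degree $d$ in $\cP$ bijectively onto the symmetric
polynomials in $d$ waves. Removing components one at a time, we conclude that
\be
\Phi:\cP\longrightarrow\cA(A,B)\quad\text{is an isomorphism.}
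\label{iso}
\ee
This last argument applies to any homomorphism $\cP\to\cA(A,B)$ with
$\Phi_0,\Phi_1$ as in (\ref{Phi}).

\section{Functional equations and their resolution}
It remains to find which pairs $(A,B)$ occur. Let $(A,B)$ satisfy (\ref{pol}),
and let $\varphi_0,\dots,\varphi_{d-1}$ be admissible, $d\ge2$. The conditions
(\ref{R1}), (\ref{R2}) and their permutations prescribe the restriction $N_{ij}$
of $\Delta_d\varphi_d$ to each hyperplane $\ell_{ij}=0$. On that hyperplane
\[
\Delta_d/\ell_{ij}=\Delta_{d-1}\prod_{k\ne j}(p_k-r)\prod_{k\ne i}(r-q_k),
\qquad r=q_i=p_j .
\]
So $N_{ij}$ is a polynomial by (\ref{pol}).

Any three of the forms $\ell_{ij}$ are linearly independent. It follows that the
$N_{ij}$ come from one polynomial if and only if they agree on pairwise
intersections. Indeed, suppose that a polynomial has the required values on some
of the hyperplanes. Its error on the next one is then divisible by the product
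of their equations, and can be removed by adding a multiple of that product.
Averaging over permutations makes the final polynomial symmetric.

Thus $\varphi_d$ exists exactly when the iterated residues do not depend on
their order. Below, $B_*(r)$ denotes the sum of $B(p_j,r,q_j)$ over the waves
not involved. Up to relabelling, the pairs of hyperplanes are the following.
\begin{enumerate}
\item $\ell_{12},\ell_{34}$. Both orders give the same two factors $A$ times
$\varphi_{d-2}$.
\item $\ell_{12},\ell_{13}$ or $\ell_{21},\ell_{31}$. Both orders give zero.
\item $\ell_{11},\ell_{12}$ or $\ell_{11},\ell_{21}$. The two orders give the
same value of $\varphi_{d-1}$, multiplied by the residues of $A$ and of $B$ at
$p=r$, respectively at $r=q$. These agree by (\ref{pol}).
\item $\ell_{12},\ell_{23}$, with waves $(p,r),(r,s),(s,q)$. The two factors in
front of $\varphi_{d-2}$ are $A(p,r,s)A(p,s,q)$ and $A(r,s,q)A(p,r,q)$.
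\item $\ell_{12},\ell_{33}$, with waves $(p,r),(r,q),(s,s)$. The factors are
$A(p,r,q)[B(p,s,q)+B_*(s)]$ and $A(p,r,q)[B(p,s,r)+B(r,s,q)+B_*(s)]$.
\item $\ell_{12},\ell_{21}$, with waves $(r,s),(s,r)$. The factors are
$A(r,s,r)B_*(r)$ and $A(s,r,s)B_*(s)$.
\item $\ell_{11},\ell_{22}$, with waves $(r,r),(s,s)$. The factors are
$[B(s,r,s)+B_*(r)]B_*(s)$ and $[B(r,s,r)+B_*(s)]B_*(r)$.
\end{enumerate}
For $d=3$ and $\varphi_1=1$ the last four cases give
\begin{gather}
A(p,r,s)A(p,s,q)=A(r,s,q)A(p,r,q),\label{a}\\
A(p,r,q)\,[B(p,s,q)-B(p,s,r)-B(r,s,q)]=0,\label{b}\\
A(r,s,r)B(p,r,q)=A(s,r,s)B(p,s,q),\label{c}\\
B(s,r,s)B(p,s,q)=B(r,s,r)B(p,r,q).\label{d}
\end{gather}
Taking $\varphi=\Phi(a_{00})$, we see that these equations hold for every system
of KP type. Conversely, they imply agreement in all seven cases for every $d$;
in the last two cases one sums (\ref{c}) and (\ref{d}) over the remaining waves.
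So {\em under (\ref{pol}) and (\ref{a})--(\ref{d}) every finite admissible
sequence extends to an element of $\cA(A,B)$.}

We now solve the equations. Let first $A\ne0$. Fix a generic $q_0$ and put
$k(p,r)=A(p,r,q_0)$. Then (\ref{a}) gives $A(p,r,q)=k(p,r)k(r,q)/k(p,q)$.
Factorizing $k$, we obtain
\[
A=w(r)\prod_i\left(\frac{\pi_i(p,r)\,\pi_i(r,q)}{\pi_i(p,q)}\right)^{m_i}.
\]
Here $w$ is rational, the $m_i$ are nonzero integers, and the $\pi_i$ are
non-proportional irreducible polynomials involving both variables. No
cancellation is possible in this product. By (\ref{pol}) there is no pole on
$\pi_i(p,q)=0$, so $m_i<0$. Then there is a pole on $\pi_i(p,r)=0$, which forces
$\pi_i=p-r$ up to a constant, and $m_i=-1$. Also $w$ must be a polynomial. Hence
\[
A=w(r)\qquad\text{or}\qquad A=w(r)\Big(\frac1{p-r}-\frac1{q-r}\Big),
\]
and both functions satisfy (\ref{a}).

Equation (\ref{b}) now says that $B(p,s,q)=B(p,s,r)+B(r,s,q)$. The second
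function $A$ satisfies this additive relation itself. The polynomial solutions
of the relation are $u(p,s)-u(q,s)$, as one sees by putting $r=0$ and $p=q$. So
$B$ has this form in the first case, and $B-A$ has it in the second. In both
cases $B(s,r,s)=0$, and (\ref{d}) holds. In the second case $A(r,s,r)=0$, and
(\ref{c}) holds as well. In the first case (\ref{c}) says that $B(p,r,q)/w(r)$
does not depend on $r$.

Let now $A=0$. Then $B$ is a polynomial and only (\ref{d}) remains. It holds if
$B(s,r,s)=0$ identically. Otherwise, fixing a generic $s$ in (\ref{d}) shows
that $B=\alpha(r)\beta(p,q)$. Then (\ref{d}) says that $\beta(s,s)$ is a nonzero
constant.

The complete list of solutions is therefore
\be
\begin{array}{lll}
\text{I.}&A=w(r),&B=w(r)\,\big(h(p)-h(q)\big);\\[6pt]
\text{II.}&A=\dfrac{w(r)(p-q)}{(p-r)(r-q)},&B=A+u(p,r)-u(q,r);\\[12pt]
\text{III.}&A=0,&B=(p-q)\,c(p,r,q)\ \text{ or }\ B=\alpha(r)\beta(p,q).
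\end{array}
\label{list}
\ee
Here $w,h,u,c,\alpha,\beta$ are arbitrary polynomials subject to $w\ne0$,
$h(0)=0$, $u(0,r)=0$, $\alpha\neq0$ and $\beta(s,s)=1$.

\section{Classification of the hierarchies}
By (\ref{iso}), the derivations $\Phi^{-1}\partial_n\Phi$, $n\ge1$, extend a
system of KP type to a hierarchy. The extension is unique. Indeed, let $X_n$,
$n>3$, have the form (\ref{type}) and commute with the first three flows. By
(\ref{sym}), the lowest component $\eta_n$ of $E_n$ on the fields $a[f]$
satisfies $D_m\eta_n=0$ for $m\le3$. So it vanishes by (F1).

Every pair in (\ref{list}) occurs. Extend each sequence $(0,p_1^iq_1^j)$ to an
element of $\cA(A,B)$ and send $a_{ij}$ to it. This defines an isomorphism
(\ref{iso}). The derivations $\Phi^{-1}\partial_n\Phi$ have the form
(\ref{type}), and $\Phi$ is their multi-wave expansion. So their pair is $(A,B)$.

Next let $T$ be a Miura transformation, $TX_n=X_n'T$. By (F2) with $d=1$, its
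linear part is multiplication by a polynomial in $R$. Being invertible, this
polynomial is a constant $c$. By the uniqueness in (\ref{Phi}), $\Phi$ is the
composition of $\Phi'T$ with the automorphism $\varphi_d\mapsto c^{-d}\varphi_d$
of $\cF$. Comparing the residues of $\Phi_2(1)$ gives $(A,B)=c^{-1}(A',B')$.
Conversely, if this equality holds, the same automorphism maps $\cA(A',B')$ onto
$\cA(A,B)$, and (\ref{iso}) turns it into a Miura transformation.

Finally, suppose that three derivations (\ref{type}) commute only modulo terms
of degree $\ge4$. The arguments of Sections 3--5 remain valid for $d\le3$. They
give $\Phi_1,\Phi_2,\Phi_3$ and the equations (\ref{a})--(\ref{d}). Extending
these finite sequences, we get a hierarchy whose first three flows agree with
the given ones through degree $3$. We have proved the following.

\begin{theorem}
{\rm(i)} Every system of KP type extends uniquely to a hierarchy.

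{\rm(ii)} The formulae (\ref{AB}) give a bijection between systems of KP type up
to Miura transformations and the pairs (\ref{list}) up to a common nonzero
constant factor.

{\rm(iii)} Three derivations (\ref{type}) whose commutators on the $a_{ij}$ have
degree $\ge4$ can be made to commute by changing only terms of degree $\ge4$.
\end{theorem}

Three flows cannot be replaced by two in (i). Take $X_1$ linear, and add the
term $a_{00}^3$ to the equation for $a_{00}$ in the linear chain $X_2$. Suppose
that a third flow exists. By (F2),
$\Phi_2((p+q)^m)=(\Omega_2/\Omega_1)^m\Phi_2(1)$ for all $m$. The denominators
divide $\Delta_2$, so $\Phi_2=0$. Then $A=B=0$, and $\Phi_3$ is polynomial. But
(\ref{rec}) gives $\Omega_2\Phi_3(1)-\Omega_1\Phi_3(p+q)=6$, which fails at the
origin.

Let us locate the hierarchies (\ref{Lax}) in the list. Put $v=v_0$, $U=1+v$,
$y=x_2$ and $t=x_3$. Their first equations are \cite{KO,PZ}
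\begin{align*}
4v_t&=v_{xxx}+12vv_x+3\partial_x^{-1}v_{yy},\\
4v_t&=v_{xxx}-6v^2v_x+6v_x\partial_x^{-1}v_y+3\partial_x^{-1}v_{yy},\\
4U_t&=U^3U_{xxx}+3U^{-1}\big(U^2\partial_x^{-1}(U_y/U^2)\big)_y .
\end{align*}
With $\xi_i=p_i-q_i$ and $\sigma_i=p_i+q_i$, the symbols are respectively
\begin{align*}
Q&=-\Omega_1^2,\\
Q&=-\tfrac12\Omega_1(\xi_1\sigma_2+\xi_2\sigma_1),\\
Q&=\tfrac12\Omega_2^2-\tfrac12\Omega_1^2\sigma_1\sigma_2
-\tfrac14\Omega_1(\xi_1^3+\xi_2^3+\xi_1\sigma_1^2+\xi_2\sigma_2^2).
\end{align*}
All three are of type II, with $(w,u)=(-1,0)$, $(-r,0)$ and $(-r^2,-p)$. In
particular, suppose that in a system of KP type the field $a_{00}$ obeys one of
these equations up to cubic terms. Then the system is Miura equivalent to the
corresponding Lax hierarchy.

\section{Combescure symmetries and their invariants}
For the flows (\ref{Ric}) the multi-wave expansion is explicit:
\be
\Phi_d(f)=\sum f(p_1,q_d)\prod_{k=1}^{d-1}\frac{w(q_k)}{p_{k+1}-q_k},
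\label{chain}
\ee
where the sum is over all orderings of the waves. To check (\ref{rec}), note that
$\Omega_n-(p_1^n-q_d^n)=\sum_k(p_{k+1}^n-q_k^n)$. The term $k$ cuts the product
into two parts, and these terms add up to the contribution of $aC_na$. Thus the
weighted Hirota identity (\ref{Hw}) corresponds to the pair $(w,0)$.

Take a pair of type II or III, and put $w=0$ for type III. Define
\[
(J\varphi)_d=\ell_{11}\ell_{22}\cdots\ell_{dd}\,\varphi_d .
\]
This is an automorphism of $\cF$ commuting with all $\partial_n$. It removes the
poles on $\ell_{ii}=0$. Since $(p-r)(r-q)A=w(r)(p-q)$, it maps $\cA(A,B)$ into
$\cA(w,0)$. By (\ref{iso}) we obtain a differential substitution
\be
\tilde a_{ij}=\partial_xa_{ij}+(\text{terms of degree}\ge2),
\label{sub}
\ee
which takes solutions $a$ of (\ref{Ric}) to solutions $\tilde a$ of the given
hierarchy.

By a formal solution we mean the Taylor series in the times determined by
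initial values in $\varepsilon\C[[\varepsilon]]$. Every formal solution
$\tilde a$ arises from (\ref{sub}). Indeed, the linear parts of the
$\tilde a_{ij}$, together with the $a_{0j}$, form a basis of linear forms. So
the initial values of $\tilde a$ can be prescribed freely.

For $w=0$ the flows (\ref{Ric}) are linear. Hence type III is linearized by a
substitution of Cole--Hopf type. For $A\ne0$ there is no substitution from the
linear hierarchy with nonzero linear part. Indeed, by (F2) that linear part
would be multiplication by a polynomial $c(p,q)\neq0$. By the uniqueness in
(\ref{Phi}), the function $c(p_1,q_1)c(p_2,q_2)\Phi_2(1)$ would then be a
polynomial, whereas it has a pole on $\ell_{12}=0$.

For type II we can describe the image of $J$. If $\psi\in\cA(w,0)$, then
$J^{-1}\psi$ has the permitted poles and satisfies (\ref{R1}). It satisfies
(\ref{R2}) exactly when $\zeta_s\psi=0$ for all $s\in\C$, where
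\[
(\zeta_s\psi)_d=\psi_{d+1}\big((s,s),1,\dots,d\big)
-\sum_{j=1}^dB(p_j,s,q_j)\,\psi_d .
\]
The map $\zeta_s$ obeys the Leibniz rule, so it is enough to evaluate it on
(\ref{chain}).

Let first $u=0$. Then $B(p,s,q)=\theta(p)-\theta(q)$ with
$\theta(z)=w(s)/(z-s)$. Inserting the wave $(s,s)$ between the places $k$ and
$k+1$ multiplies a term of (\ref{chain}) by $\theta(p_{k+1})-\theta(q_k)$. After
subtracting the sum over $j$, only the factor $\theta(q_d)-\theta(p_1)$ is left.
Adding the insertions at the two ends, we find $\zeta_s\Phi=\Phi Z_s$, where the
derivation $Z_s$ is given by
\be
Z_s\,a[f]=f(s,s)+a\left[w(s)\,\frac{f(s,q)-f(p,q)}{p-s}
+\frac{w(s)f(p,q)-w(q)f(p,s)}{q-s}\right].
\label{Z}
\ee
For $u=\sum_mu_m(r)p^m$ one has to replace $Z_s$ by
\be
Z_s-\sum_mu_m(s)X_m .
\label{Zu}
\ee
These derivations commute with the flows (\ref{Ric}), because the wave $(s,s)$
contributes nothing to $\Omega_n$. So the local fields of a hierarchy of type II
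are precisely the common invariants of the symmetries (\ref{Zu}).

For $w=1$, putting $f=(1-p\mu)^{-1}(1-q\lambda)^{-1}$ in (\ref{Z}) gives
\[
Z_s\chi(\lambda,\mu)=
\Big(\frac{\lambda}{1-s\lambda}-\frac{\mu}{1-s\mu}\Big)\chi(\lambda,\mu).
\]
This is an infinitesimal change of the normalization of the wave functions, that
is, a transformation of Combescure type in the terminology of \cite{BK}.

\section{$\tau$-function, closed one-form and the change of times}
Return to the flows (\ref{Ric}) and put $t_n=-\tr(C_na)$. The derivative
\[
X_mt_n=-a[w(q)\,\omega_n\omega_m/\omega_1]-\tr(C_naC_ma)
\]
is symmetric in $m,n$. So the one-form $\sum t_n\,dx_n$ is closed, and we write
it as $d\log\tau$.

This is the $\tau$-function of \cite{BK} for the CBA function with coefficients
$b=a\,w(\Lambda^T)$. To verify this for formal series, put
$W=e(\Lambda^T)-C\,a(\x')$. By (\ref{Hw}) and (\ref{dC}),
$\partial W/\partial x_n=((\Lambda^T)^n-C_na(\x))W$. Hence
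\[
\frac{\tau(\x)}{\tau(\x')}=\det\big(e(\Lambda^T)^{-1}W\big)
=\det\Big(1-\Big\langle w(q)\,\frac{e(p)/e(q)-1}{p-q}\Big\rangle a(\x')\Big).
\]
The determinant is defined because each Taylor coefficient of the matrix in
angle brackets has finitely many nonzero entries. Take
$\x=\x'-[\lambda]+[\mu]$, where $[\lambda]_n=\lambda^n/n$. The function in angle
brackets becomes $-(\lambda-\mu)w(q)/((1-p\mu)(1-q\lambda))$, whose matrix has
rank at most one. Therefore
\be
\frac1{\lambda-\mu}+\sum_{i,j}b_{ij}(\x)\,\mu^i\lambda^j
=\frac{\tau(\x-[\lambda]+[\mu])}{(\lambda-\mu)\,\tau(\x)} .
\label{tau}
\ee
The left-hand side satisfies (\ref{H}). So $\tau$ is a KP $\tau$-function and
obeys the addition formulae of \cite{Sato,BK}.

It remains to identify type I with $h=\sum h_mp^m\ne0$. We use a reciprocal
transformation, in the spirit of the link between the mKP and Harry Dym
hierarchies \cite{OR}. Introduce the new times
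\be
\tilde x_m=x_m+h_m\log\tau .
\label{times}
\ee
The derivatives with respect to them are
\[
\tilde X_n=X_n-\frac{t_n}{1+\sum_mh_mt_m}\sum_mh_mX_m ,
\]
since $\tilde X_n\tilde x_m=\delta_{nm}$. They are commuting derivations of
$\cP$ of the form (\ref{type}). The quadratic part of $\tilde X_na[f]$ contains
the additional term $a[w(q)\omega_n/\omega_1]\,a[(h(p)-h(q))f]$. By (\ref{rec})
and (F1), this adds to $\Phi_2(f)$ the function
\[
\frac{w(q_1)}{p_1-q_1}\,\big(h(p_2)-h(q_2)\big)f(p_2,q_2)+(1\leftrightarrow2).
\]
So $A=w(r)$ is unchanged, while $B$ becomes $w(r)(h(p)-h(q))$. This is the
general pair of type I. Together with Theorem 1 and Section 7, this proves the
completeness of the analytic-bilinear approach.

\begin{theorem}
Up to a Miura transformation, every system of KP type belongs to exactly one of
the following classes.
\begin{enumerate}
\item[\rm I.] The hierarchy of the generalized Hirota identity (\ref{Hw}) with a
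weight $w\ne0$, written in the times (\ref{times}).
\item[\rm II.] The hierarchy of the identity (\ref{Hw}) with a weight $w\ne0$,
restricted to the invariants of the symmetries (\ref{Zu}).
\item[\rm III.] The image of the linear hierarchy under a substitution
(\ref{sub}).
\end{enumerate}
The third case occurs if and only if $Q(p,r,r,q)$ vanishes identically. In the
first two cases every formal solution is obtained from a solution of (\ref{Hw}),
whose KP $\tau$-function is given by (\ref{tau}).
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Sato} M. Sato and Y. Sato, in {\em Nonlinear Partial Differential
Equations in Applied Science} (North-Holland, 1983), p.~259.
\bibitem{BK} L.V. Bogdanov and B.G. Konopelchenko, Analytic-bilinear approach to
integrable hierarchies. I. Generalized KP hierarchy, {\em J. Math. Phys.}
{\bf 39}, 4683 (1998).
\bibitem{TT} K. Takasaki and T. Takebe, {\em Rev. Math. Phys.} {\bf 7}, 743
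(1995).
\bibitem{PZ} V. Prokofev and A. Zabrodin, Bilinear formalism for Schwarzian KP
and Harry Dym hierarchies, arXiv:2605.00235.
\bibitem{T26} K. Takasaki, Direct linearization, Cauchy matrix and Sato
Grassmannian, arXiv:2608.24538.
\bibitem{ZS} V.E. Zakharov and E.I. Schulman, {\em Physica D} {\bf 1}, 192
(1980); {\em Physica D} {\bf 29}, 283 (1988).
\bibitem{SW} J.A. Sanders and J.P. Wang, {\em J. Differential Equations}
{\bf 147}, 410 (1998).
\bibitem{MN} A.V. Mikhailov and V.S. Novikov, Perturbative symmetry approach,
arXiv:nlin/0203055.
\bibitem{MY} A.V. Mikhailov and R.I. Yamilov, {\em J. Phys. A} {\bf 31}, 6707
(1998).
\bibitem{Wang} J.P. Wang, On the structure of $(2+1)$-dimensional commutative
and noncommutative integrable equations, arXiv:nlin/0606036.
\bibitem{FMN} E.V. Ferapontov, A. Moro and V.S. Novikov, Integrable equations in
$2+1$ dimensions: deformations of dispersionless limits, arXiv:0903.3586.
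\bibitem{NF} V.S. Novikov and E.V. Ferapontov, On the classification of scalar
evolutionary integrable equations in $2+1$ dimensions, arXiv:1011.2145.
\bibitem{Ros} R.R. Rosales, {\em Stud. Appl. Math.} {\bf 59}, 117 (1978).
\bibitem{Smi} F.A. Smirnov, Counting the local fields in SG theory,
arXiv:hep-th/9501059.
\bibitem{BBS} O. Babelon, D. Bernard and F.A. Smirnov, Null-vectors in
integrable field theory, arXiv:hep-th/9606068.
\bibitem{T89} K. Takasaki, {\em Rev. Math. Phys.} {\bf 1}, 1 (1989).
\bibitem{DM} A. Dimakis and F. M\"uller-Hoissen, Weakly nonassociative algebras,
Riccati and KP hierarchies, arXiv:nlin/0701010.
\bibitem{KO} B.G. Konopelchenko and W. Oevel, {\em Publ. RIMS Kyoto Univ.}
{\bf 29}, 581 (1993).
\bibitem{OR} W. Oevel and C. Rogers, {\em Rev. Math. Phys.} {\bf 5}, 299 (1993).
\end{thebibliography}
\end{document}
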